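# A short proof of the Flandoli–Hofmanová–Luo–Nilssen theorem using one steady shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli, Hofmanová, Luo and Nilssen proved that a suitable deterministic transport term prevents blow-up in the 3D Navier–Stokes vorticity equation. Their result holds up to a given time, for all data in a ball outside a set of small measure. Their proof uses a stochastic scaling limit, rough paths and a Wong–Zakai theorem. We give an elementary proof of about one page, based on differentiating the product of two Fourier coefficients. The vector field is one explicit, steady, sinusoidal shear. It works for every datum in the ball and for all time, which answers a question left open by those authors.

## 1. Introduction

### Setting

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. Let $H$ be the space of square integrable vorticities, that is, of divergence-free fields with mean zero. Write $\|\cdot\|$ for the $L^2$ norm, $\Pi$ for the Leray projection, and $B_H(K)=\{\xi_0\in H:\|\xi_0\|\le K\}$. Given a bounded divergence-free field $v$, consider

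$$
\partial_t\xi+u\cdot\nabla\xi-\xi\cdot\nabla u=\Delta\xi+\Pi(v\cdot\nabla\xi),\qquad \xi(0)=\xi_0\in H, \tag{1}
$$

where $u=\operatorname{curl}(-\Delta)^{-1}\xi$ is the velocity.

The local theory is the same as for $v=0$. There is a unique maximal solution $\xi\in C([0,\tau);H)$, with lifetime $\tau=\tau_v(\xi_0)$, and it depends continuously on $\xi_0$. If $\|\xi\|$ is bounded on $[0,\tau)$, then $\tau=\infty$. For $t<\tau$ we have the enstrophy inequality

$$
Y(t):=\|\xi(t)\|^2+\int_0^t\|\nabla\xi\|^2\,ds\ \le\ \|\xi_0\|^2+C_0\int_0^t\|\xi\|^6\,ds, \tag{2}
$$

where $C_0$ is an absolute constant, independent of $v$. These classical facts are proved in the appendix for completeness.

### Previous results

The main theorem of [FHLN] is the following.

**Theorem A** (Flandoli–Hofmanová–Luo–Nilssen). *Let $K,T,\varepsilon>0$, and let $\mu$ be a probability measure on $B_H(K)$. There is a deterministic divergence-free field $v=v(t,x)$ such that*
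$$\mu\{\xi_0\in B_H(K):\tau_v(\xi_0)\ge T\}\ge1-\varepsilon .$$

The proof in [FHLN], which is the only one I know of, has three stages.

1. It invokes the theorem of Flandoli and Luo [FL] that high-mode transport noise prevents blow-up with high probability. That theorem builds on Galeati's scaling limit [G].
2. It replaces the noise by a piecewise linear approximation. This requires a new Wong–Zakai theorem, proved with rough path estimates, the Skorokhod representation, martingale arguments and the Gyöngy–Krylov lemma.
3. It selects a good realization by Fubini's theorem. The resulting field is not explicit.

The authors ask whether one field can work for all of $B_H(K)$; see the remark closing Section 3 of [FHLN].

Later work strengthened the stochastic theory. Luo [L] studied enhanced dissipation by transport noise, and Agresti [A] proved absence of blow-up with high probability for the equations in velocity form.

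For scalar equations, deterministic enhancement of dissipation and suppression of blow-up are well developed [CKRZ, KX, BH, IXZ]. As noted in [FHLN], the method of [IXZ] does not apply to (1) because of the Leray projection.

### What is new

**Theorem B.** *Let $K>0$, and let $m$ be a positive integer with $m^2>12C_0K^4$. For every sufficiently large integer $N$, depending only on $K$ and $m$, the divergence-free field*

$$
v(x)=2N^2\,(m^2,\,-2m,\,1)\,\cos\!\big(2\pi N(x_1+mx_2+m^2x_3)\big) \tag{3}
$$

*has the following property. For every $\xi_0\in B_H(K)$ we have $\tau_v(\xi_0)=\infty$, and*

$$
\|\xi(t)\|^2+\int_0^t\|\nabla\xi\|^2\,ds\le 2\|\xi_0\|^2\qquad\text{for all }t\ge0 .
$$

Theorem B implies Theorem A, because the set in Theorem A is then the whole ball, whatever $\mu$, $T$ and $\varepsilon$ are. It also answers the question above.

The proof is Section 2. Beyond the local theory, it uses only Parseval's identity, the Cauchy–Schwarz inequality and the product rule. It needs no probability, cut-off equation, compactness argument, limit equation or mixing theorem.

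### The idea and its sources

By (2), it is enough to make $\int\|\xi\|^2dt$ small. Viscosity does this for the high Fourier modes. The shear couples each low mode strongly to a very high mode, which viscosity keeps small. The low mode must then be small too, since otherwise it would excite its partner. The Leray projection only costs the cosine of an angle, and the direction of the shear is chosen so that this cosine is not zero.

Playing enhanced dissipation against a nonlinear energy inequality is the strategy of [KX, IXZ]. The three-term Fourier recurrence for a sinusoidal shear goes back to Meshalkin and Sinai [MS]. Differentiating a cross term to control a weakly damped component is the basic device of hypocoercivity [V], used for shear flows in [BW, BCZ]. No result from these papers is used below.

## 2. Proof of Theorem B

### Step 1. The directions

All frequencies lie in $2\pi\mathbb Z^3$. Call a frequency $k$ *low* if $0<|k|<m$. Put

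$$
b=(m^2,-2m,1),\qquad n=2\pi(1,m,m^2),\qquad \ell=Nn,
$$

so that $v=N^2b\,(e^{i\ell\cdot x}+e^{-i\ell\cdot x})$. Since $b\cdot n=0$, the field $v$ is divergence free. Moreover,

$$
b\cdot k\ne0\quad\text{and}\quad n\cdot k\neq0\qquad\text{for every low }k. \tag{4}
$$

Indeed, write $k=2\pi h$, so that $|h_i|<m/2$. Up to nonzero factors, the two products are $h_3-2h_2m+h_1m^2$ and $h_1+h_2m+h_3m^2$. In each, the coefficients of $1,m,m^2$ are integers of modulus less than $m$, not all zero. If such a sum vanished, its first nonzero coefficient would be divisible by $m$, which is impossible.

### Step 2. The equation in Fourier variables

Write $\xi=\sum_j z_j(t)e^{ij\cdot x}$, where $z_j\in\mathbb C^3$, $j\cdot z_j=0$ and $z_0=0$. For $j\ne0$, let $\Pi_j$ be the orthogonal projection of $\mathbb C^3$ onto $j^\perp$. Since $b\cdot\ell=0$, equation (1) reads

$$
\dot z_j=iN^2(b\cdot j)\,\Pi_j\,(z_{j-\ell}+z_{j+\ell})+F_j , \tag{5}
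$$

where $F_j$ is the $j$-th Fourier coefficient of $\Delta\xi+\operatorname{curl}(u\times\xi)$.

Put $d(t)=\|\nabla\xi(t)\|$. By Parseval's identity and $\|u\times\xi\|_{L^1}\le\|u\|\,\|\xi\|\le d\,\|\xi\|$,

$$
|z_j|\le \frac d{|j|},\qquad |F_j|\le(1+\|\xi\|)\,|j|\,d . \tag{6}
$$

### Step 3. Low modes are small

**Lemma.** *Let $R\le K$, and let $\xi$ solve (1) on $[0,S]$ with $Y\le2R^2$ on $[0,S]$. If $N\ge N_1$, then for every low $k$,*

$$
\int_0^S|z_k|^2\,dt\le \frac{C_1R^2}{N}.
$$

*The constants $C_1$ and $N_1$ depend only on $K$ and $m$.*

*Proof.* Throughout, $N$ is large, and implied constants depend only on $K$ and $m$. Put $p=k+\ell$ and $\beta=b\cdot k=b\cdot p$. By (4), $\beta\ne0$. By (6),

$$
z_k,\ F_k=O(d),\qquad z_{k-\ell},\ z_{k+\ell},\ z_{k+2\ell}=O(d/N),\qquad F_p=O(Nd).
$$

So equation (5), at $j=k$ and at $j=p$, gives

$$
\dot z_k=O(Nd),\qquad \dot z_p=iN^2\beta\,\Pi_pz_k+O(Nd). \tag{7}
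$$

By the product rule,

$$
\frac{\mathrm d}{\mathrm dt}\,\big(z_p\cdot\overline{z_k}\big)=iN^2\beta\,|\Pi_pz_k|^2+O(Nd^2). \tag{8}
$$

Integrate over $[0,S]$ and divide by $iN^2\beta$. Since $|z_p\cdot\overline{z_k}|\le\|\xi\|^2\le2R^2$ and $\int_0^Sd^2\,dt\le2R^2$, we obtain

$$
\int_0^S|\Pi_pz_k|^2\,dt=O(R^2/N). \tag{9}
$$

It remains to remove $\Pi_p$. Let $\theta$ be the angle between $p$ and $k$. Since $k\cdot z_k=0$, we have $|p\cdot z_k|\le|p|\,|z_k|\sin\theta$. Hence

$$
|\Pi_pz_k|^2=|z_k|^2-\frac{|p\cdot z_k|^2}{|p|^2}\ge|z_k|^2\cos^2\theta . \tag{10}
$$

As $N\to\infty$, $\cos\theta$ tends to $n\cdot k/(|n||k|)$, which is nonzero by (4). There are only finitely many low $k$, so (9) and (10) prove the lemma. ∎

### Step 4. Conclusion

There are at most $m^3$ low frequencies. Fix $N\ge\max(N_1,C_1m^5)$.

Let $R=\|\xi_0\|\le K$. If $R=0$, the solution is zero, so assume $R>0$. The function $Y$ is continuous on $[0,\tau)$, and $Y(0)=R^2$. Suppose that $Y$ reaches the value $2R^2$, and let $S<\tau$ be the first time it does so. By Parseval's identity and the lemma,

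$$
\int_0^S\|\xi\|^2dt\le\sum_{k\text{ low}}\int_0^S|z_k|^2dt+\frac1{m^2}\int_0^S\|\nabla\xi\|^2dt\le\frac{3R^2}{m^2}. \tag{11}
$$

On $[0,S]$ we have $\|\xi\|^4\le4K^4$. Therefore (2) gives

$$
2R^2=Y(S)\le R^2+4C_0K^4\cdot\frac{3R^2}{m^2}<2R^2,
$$

a contradiction. Hence $Y<2R^2$ on $[0,\tau)$. In particular $\|\xi\|$ is bounded, so $\tau=\infty$. This proves Theorem B, and with it Theorem A. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### An explicit value of $N$

*In Theorem B, any integer $N\ge13(1+2K)\,m^{13}$ works.* Thus the frequency and amplitude of $v$ can be taken polynomial in $K$.

To see this, we track the constants in the lemma. Put $\kappa=1+2K$ and let $N\ge m^2$. We have $2\pi m^2\le|n|\le11m^2$. Step 1 shows that $|\beta|\ge2\pi>6$ and $|n\cdot k|\ge4\pi^2$. Consequently,

$$
|k\pm\ell|,\ |k+2\ell|\ge N,\qquad |p|\le12m^2N,\qquad |p\cdot k|\ge4\pi^2N-m^2\ge12N .
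$$

In particular $|\cos\theta|\ge m^{-3}$. After division by $N^2|\beta|$, the two error terms in (7) are at most

$$
\frac{2d}N+\frac{\kappa m d}{6N^2}\qquad\text{and}\qquad\frac dN+\frac{2\kappa m^2d}{N}.
$$

Each is at most $3\kappa m^2d/N$. Since $|z_k|,|z_p|\le d$, the left side of (9) is at most

$$
\frac{4R^2}{6N^2}+\frac{6\kappa m^2}{N}\cdot 2R^2\le\frac{13\kappa m^2R^2}{N}.
$$

By (10), the lemma holds with $N_1=m^2$ and $C_1=13\kappa m^8$. Step 4 then requires only $N\ge13\kappa m^{13}$.

### Arbitrarily fast decay

*In Theorem B, if $\|\xi_0\|\le K/\sqrt2$, then for all $t\ge0$,*

$$
\|\xi(t)\|^2\le2e^{\,1-m^2t/3}\,\|\xi_0\|^2 .
$$

Put $E=\|\xi\|^2$, $\delta=3/m^2$ and $G(s)=\int_s^\infty E\,dt$. The equation is autonomous and $\xi(s)\in B_H(K)$ for all $s$, so we may restart at any time $s$. This gives $E(t)\le2E(s)$ for $t\ge s$.

Estimate (11) now holds for every $S$, and so $G(s)\le\delta E(s)=-\delta G'(s)$. Thus $G(s)\le\delta E(0)e^{-s/\delta}$. For $t\ge\delta$, the claim follows from $\delta E(t)\le2G(t-\delta)$. For $t\le\delta$, it follows from $E(t)\le2E(0)$.

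### The mean-zero convention

A vorticity on the torus has mean zero, but the proof does not depend on this. Suppose one allows a mean $c$ in (1), with $|c|\le K$ and $u=\operatorname{curl}(-\Delta)^{-1}(\xi-c)$. The mean is conserved, and $\xi-c$ solves (1) with the extra linear term $c\cdot\nabla u$ on the right.

This term is bounded on $H$ and orthogonal to $\operatorname{curl}u=\xi-c$, so the local theory and (2) are unchanged. It adds at most $Kd$ to $|F_j|$, so Section 2 applies to $\xi-c$.

## Appendix. The classical local theory

Let $V=H\cap H^1$, with norm $\|\nabla\cdot\|$, and let $V'$ be its dual. Put $X_S=C([0,S];H)\cap L^2(0,S;V)$.

We use the standard linear result [T, Ch. III, §1]. For $\xi_0\in H$ and $f\in L^2(0,S;V')$, the problem $\partial_t\xi=\Delta\xi+f$, $\xi(0)=\xi_0$, has a unique solution in $X_S$. It satisfies

$$
\|\xi\|_{X_S}\le C\big(\|\xi_0\|+\|f\|_{L^2(0,S;V')}\big),\qquad \frac12\frac{\mathrm d}{\mathrm dt}\|\xi\|^2+\|\nabla\xi\|^2=\langle f,\xi\rangle .
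$$

Equation (1) has this form with $f=B(\xi,\xi)+\Pi(v\cdot\nabla\xi)$. Here $B(\xi,\eta)=\operatorname{curl}(u\times\eta)$, and $u$ is the velocity of $\xi$. The Hölder and Sobolev inequalities give

$$
\|B(\xi,\eta)\|_{V'}\le\|u\|_{L^6}\|\eta\|_{L^3}\le C\|\xi\|\,\|\eta\|^{1/2}\|\nabla\eta\|^{1/2},\qquad
\|\Pi(v\cdot\nabla\xi)\|_{V'}\le\|v\|_\infty\|\xi\| . \tag{12}
$$

**Existence and continuation.** In $L^2(0,S;V')$, the two terms in (12) are bounded by $CS^{1/4}\|\xi\|_{X_S}\|\eta\|_{X_S}$ and $S^{1/2}\|v\|_\infty\|\xi\|_{X_S}$. The contraction principle therefore gives a solution in $X_S$, with locally Lipschitz dependence on $\xi_0$. The time $S>0$ depends only on upper bounds for $\|\xi_0\|$ and $\|v\|_\infty$. Hence the solution continues as long as $\|\xi\|$ stays bounded.

**Uniqueness in $C([0,S];H)$.** Let $w$ be the difference of two distributional solutions with the same datum, both bounded by $M$ in $H$. Since $L^{3/2}\subset H^{-1/2}$, we have $\|B(\xi,\eta)\|_{H^{-3/2}}\le C\|\xi\|\|\eta\|$. Also $\|e^{t\Delta}f\|\le Ct^{-3/4}\|f\|_{H^{-3/2}}$ for $f$ of mean zero. Duhamel's formula gives

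$$
\sup_{[0,s]}\|w\|\le C(M+\|v\|_\infty)\,s^{1/4}\sup_{[0,s]}\|w\| .
$$

So $w=0$ on a short interval, and by iteration on $[0,S]$.

**The enstrophy inequality.** Since $v$ is divergence free, $\langle\Pi(v\cdot\nabla\xi),\xi\rangle=0$. By (12) and Young's inequality,

$$
\frac{\mathrm d}{\mathrm dt}\|\xi\|^2+2\|\nabla\xi\|^2\le C\|\xi\|^{3/2}\|\nabla\xi\|^{3/2}\le\|\nabla\xi\|^2+C_0\|\xi\|^6 .
$$

Integrating in time gives (2).
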